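\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Sharp constants in the Harnack inequality and the eigenvalue
estimate for graphs with non-negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotetext{Classification: 31C20, 05C50, 53C21.\\
Keywords: Bakry--\'Emery curvature, Harnack inequality, Zhong--Yang
estimate, Borsuk--Ulam theorem.}

\begin{abstract}
We prove a Harnack inequality with optimal leading constant for
eigenfunctions on finite graphs with non-negative Bakry--\'Emery Ricci
curvature. The same method gives the Zhong--Yang estimate
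$\lambda\ge\pi^2/(d(D+25)^2)$ for such a graph of maximum degree $d$ and
diameter $D$. The constant $\pi^2$ is best possible, and it replaces the
constant $1/4$ of Chung, Lin and Yau.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a finite connected graph whose vertex set $V$ has at
least two elements and whose edges carry weights $w_{xy}=w_{yx}>0$. Put
$d_x=\sum_{y\sim x}w_{xy}$ and $q_{xy}=w_{xy}/d_x$. For $f\in\R^V$ we write
\[
\Delta f(x)=\sum_{y\sim x}q_{xy}\big(f(y)-f(x)\big),\qquad
|\nabla f|^2(x)=\sum_{y\sim x}q_{xy}\big(f(y)-f(x)\big)^2,
\]
and $\|f\|=\max_V|f|$. An eigenfunction with eigenvalue $\lambda$ is a
non-zero solution of $-\Delta f=\lambda f$. We denote by $D$ the diameter
of $G$, counted in edges, and we set $d=\max_{x\sim y}1/q_{xy}$. For an
unweighted graph, $d$ is the maximum degree.

On a closed manifold of diameter $D$ with non-negative Ricci curvature,
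an eigenfunction with $\lambda>0$ satisfies
$|\nabla f|^2+\lambda f^2\le\lambda\|f\|^2$ (see \cite{LiYau,ZY}), and
Zhong and Yang \cite{ZY} proved the optimal bound $\lambda\ge\pi^2/D^2$.
For graphs satisfying the curvature-dimension inequality $CD(m,\kappa)$,
Chung, Lin and Yau \cite{CLY}, extending \cite{CY}, obtained
\begin{equation}\label{old}
|\nabla f|^2\le\Big(\big(8-\tfrac2m\big)\lambda-4\kappa\Big)\|f\|^2,
\qquad\text{and}\qquad
\lambda\ge\frac1{(4-\frac1m)\,dD^2}\quad\text{if }\kappa=0 .
\end{equation}

Several related results have appeared since. Wang and Zhou \cite{WZ}
derived further eigenvalue bounds from gradient estimates. The reverse
Poincar\'e inequality for the heat semigroup \cite{KKRT,LL} gives another
route to estimates like (\ref{old}). M\"unch \cite{M1} took this route for
Ollivier curvature and obtained an eigenvalue bound with constant $\log2$.
In our setting it yields $2e$ in place of $8$, and $4/e$ in place of $1/4$
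for large $D$; see Corollary \ref{crude}. Recently, volume doubling, local
Poincar\'e inequalities and Li--Yau estimates were established under
$CD(\infty,0)$, with constants depending on the degree \cite{GHH,DLZ}. To
our knowledge, the optimal constants in (\ref{old}) have not been found.
The proofs on manifolds depend on the chain rule, which fails on graphs.

We determine both constants for $m=\infty$. If $G$ satisfies
$CD(\infty,0)$ and $\lambda>0$, we will prove that
\begin{equation}\label{newH}
|\nabla f|^2+2\lambda f^2\le
2\lambda\,\min\big\{1+13\sqrt{d\lambda},\ e\big\}\,\|f\|^2
\end{equation}
and
\begin{equation}\label{newE}
\lambda\ge\frac{\pi^2}{d\,(D+25)^2}.
\end{equation}
The quantity $\frac12|\nabla f|^2$ is the counterpart of the Riemannian
squared gradient, so (\ref{newH}) becomes the Riemannian inequality as
$d\lambda\to0$. The numbers $1$ and $e$ in (\ref{newH}) and the number
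$\pi^2$ in (\ref{newE}) are all best possible. For a curvature bound
$\kappa$ of either sign we will show that
\[
\lambda\ge\frac{\pi^2}{d\,(D+C)^2}+\frac\kappa2
\]
with an absolute constant $C$. This corresponds to the bound
$\pi^2/D^2+\kappa/2$ known for weighted manifolds (see \cite{AN}).

As in \cite{ZY,Kr,BQ}, we compare with a one-dimensional model $\varphi$.
On a manifold one writes $f=\varphi(u)$ and applies the maximum principle
to $|\nabla u|^2$. On a graph this involves the gradient of the error in
the chain rule, which may be as large as the main term. We therefore do
not require $f=\varphi(u)$. Instead we use the Borsuk--Ulam theorem to
select a function $u$ for which the error appears only after it has been
smoothed by the heat semigroup.

\section{Ricci curvature and the heat semigroup for graphs}

We work with the curvature of Bakry and \'Emery \cite{BE}, in the form used
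for graphs in \cite{LY,CLY}. Let
\[
\Gamma(f,g)(x)=\frac12\sum_{y\sim x}q_{xy}
\big(f(y)-f(x)\big)\big(g(y)-g(x)\big),
\]
\[
\Gamma(f)=\Gamma(f,f)=\tfrac12|\nabla f|^2,\qquad
\Gamma_2(f)=\tfrac12\Delta\Gamma(f)-\Gamma(f,\Delta f).
\]

\begin{defn}
Let $m\in(1,\infty]$ and $\kappa\in\R$. We say that $G$ satisfies
$CD(m,\kappa)$ if $\Gamma_2(f)\ge\frac1m(\Delta f)^2+\kappa\Gamma(f)$ on
$V$ for all $f\in\R^V$.
\end{defn}

The case $m=\infty$ is the weakest, and it is all that we will assume. It
implies $\lambda\ge\kappa$ for each eigenvalue $\lambda>0$
\cite[Lemma 2.3]{CLY}. Indeed, if $f$ is an eigenfunction, then
$\kappa\Gamma(f)\le\Gamma_2(f)\le\lambda\Gamma(f)$ at a maximum of
$\Gamma(f)$. We use the abbreviations
\[
\mu=\lambda+\max\{-\kappa,0\},\qquad h=\sqrt{2d}.
\]

It will be convenient to \emph{rescale}, that is, to multiply all the
$q_{xy}$ by a constant $c>0$. This multiplies $\Delta$, $\Gamma$,
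$\lambda$, $\kappa$ and $\mu$ by $c$ and divides $d$ by $c$, so our
theorems are unaffected. The identity $\sum_yq_{xy}=1$ is never used. The
operator $\Delta$ remains self-adjoint for
$\langle f,g\rangle=\sum_xd_xf(x)g(x)$, and $P_t=e^{t\Delta}$ preserves
positivity and constants.

The first lemma is a form of the reverse Poincar\'e inequality of
\cite{KKRT,LL}. We recall the standard argument.

\begin{lem}\label{RP}
If $G$ satisfies $CD(\infty,\kappa)$, then for $g\in\R^V$ and $t>0$,
\[
2te^{\kappa t}\,\Gamma(P_tg)+(P_tg)^2\le\|g\|^2 .
\]
\end{lem}

\begin{proof}
The function $\Phi(s)=P_s\Gamma(P_{t-s}g)$ satisfies
$\Phi'=2P_s\Gamma_2(P_{t-s}g)\ge2\kappa\Phi$. Hence, by Jensen's inequality,
\[
P_t(g^2)-(P_tg)^2=2\int_0^t\Phi(s)\,ds
\ge2\Phi(0)\int_0^te^{2\kappa s}ds\ge2te^{\kappa t}\,\Gamma(P_tg).\qedhere
\]
\end{proof}

\begin{lem}\label{osc}
If $\Gamma(u)\le1$ on $V$, then $|u(x)-u(y)|\le h$ for $x\sim y$, and
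$\max u-\min u\le\sqrt d\,(D+1)$.
\end{lem}

\begin{proof}
At each $x$ we have $\sum_{y\sim x}(u(y)-u(x))^2\le2d$. This gives the first
claim. It also shows that $u$ changes by at most $2\sqrt d$ along one edge,
or two consecutive edges, of a shortest path. Such a path splits into at
most $(D+1)/2$ pieces of this kind.
\end{proof}

These lemmas give the following bounds at once. We will need them when
$d\lambda$ is large or $D$ is small.

\begin{cor}\label{crude}
Let $G$ satisfy $CD(\infty,\kappa)$, and let $f$ be an eigenfunction with
eigenvalue $\lambda>0$. Then
\[
|\nabla f|^2+2\mu f^2\le2e\mu\|f\|^2,\qquad
\lambda\ge\frac4{e\,d\,(D+1)^2}+\frac\kappa2 .
\]
\end{cor}

\begin{proof}
Lemma \ref{RP} gives $e^{-2\mu t}(2t\Gamma(f)+f^2)\le\|f\|^2$, and the first
bound is the case $t=1/(2\mu)$. Next apply Lemma \ref{RP} to
$g=f-\frac12(\max f+\min f)$ with $t=1/(2\lambda-\kappa)$. We get
$\Gamma(f)\le\frac e4(\lambda-\frac\kappa2)(\max f-\min f)^2$, and Lemma
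\ref{osc} yields the second bound.
\end{proof}

\section{Sharp Harnack inequality and eigenvalue estimate}

For a smooth function $\varphi$ on a compact interval $J$ and for
$u:V\to J$, put
\[
A_\varphi u=\varphi'(u)\Delta u+\varphi''(u)\Gamma(u),\qquad
E_\varphi u=\Delta\big(\varphi(u)\big)-A_\varphi u .
\]
Thus $E_\varphi u$ is the error in the chain rule. If $\Gamma(u)\le1$, then
$\sum_yq_{xy}|u(y)-u(x)|^3\le2h$ by Lemma \ref{osc}, and Taylor's formula gives
\begin{equation}\label{taylor}
\|E_\varphi u\|\le\frac h3\max_J|\varphi'''| .
\end{equation}

We start with a maximum principle. In its proof a first-order term is
absorbed into $\Delta\Gamma(u)$, a device that M\"unch \cite{M2} used for
the equation $\partial_tu=\Delta u+\Gamma(u)$.

\begin{lem}\label{MP}
Let $G$ satisfy $CD(\infty,\kappa)$. Assume that $\varphi'>0$ on $J$ and
that $B=\varphi''/\varphi'$ satisfies $h|B|\le1$ on $J$. Let $b$ be an
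affine function of slope $-\kappa$, let $\lambda\in\R$, and let $u:V\to J$
satisfy $\|\Gamma(u)\|=1$. Define
\[
F=-(\varphi''+b\varphi'+\lambda\varphi),\qquad
z=-\big(A_\varphi u+\lambda\varphi(u)\big).
\]
Then
\[
\min_J\big(F'-FB-\|z\|\,|B|\big)\le\frac85\,\|\Gamma(z)\|^{1/2}.
\]
\end{lem}

\begin{proof}
Let $g=1-\Gamma(u)\ge0$, and choose a vertex $x$ with $g(x)=0$. For
$y\sim x$ write $\delta_y=u(y)-u(x)$, so that $|\delta_y|\le h$. Consider
\[
H=\frac{F(u)-z}{\varphi'(u)}=\Delta u-b(u)-B(u)g .
\]
The curvature condition gives
\[
\Gamma\big(u,\Delta u-b(u)\big)(x)=\Gamma(u,\Delta u)(x)+\kappa
\le\frac12\Delta\Gamma(u)(x)=-\frac12\sum_{y\sim x}q_{xy}g(y).
\]
Therefore
\begin{equation}\label{sign}
\Gamma(u,H)(x)\le-\frac12\sum_{y\sim x}q_{xy}\,g(y)
\big(1+\delta_yB(u(y))\big)\le0 .
\end{equation}

Let $a$ be the minimum in the statement. We may assume $a>0$.
Differentiating $(F(s)-z(y))/\varphi'(s)$ in $s$, we find
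\[
H(y)-H(x)=\int_{u(x)}^{u(y)}\frac{F'-FB+z(y)B}{\varphi'}\,ds
-\frac{z(y)-z(x)}{\varphi'(u(x))}.
\]
The numerator of the integrand is at least $a$. Since $h|B|\le1$, we have
$\varphi'(u(x)+r\delta_y)\le e^r\varphi'(u(x))$ for $0\le r\le1$. Hence
\[
\varphi'(u(x))\,\delta_y\big(H(y)-H(x)\big)
\ge(1-e^{-1})\,a\,\delta_y^2-\delta_y\big(z(y)-z(x)\big).
\]
Multiply by $q_{xy}/2$ and sum over $y$. By (\ref{sign}) and the
Cauchy--Schwarz inequality,
$(1-e^{-1})a\le\Gamma(u,z)(x)\le\|\Gamma(z)\|^{1/2}$. Finally,
$1-e^{-1}>5/8$.
\end{proof}

We use the Borsuk--Ulam theorem \cite{Mat} in the following form. \emph{A
continuous odd map from the unit sphere of an $n$-dimensional real normed
space to a real vector space of dimension $n-1$ has a zero.}

\begin{thm}\label{harnack}
Let $G$ satisfy $CD(\infty,\kappa)$, let $f$ be an eigenfunction with
eigenvalue $\lambda>0$, and let $\mu=\lambda+\max\{-\kappa,0\}$. Then at
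every vertex $x$,
\[
|\nabla f|^2(x)+2\mu f^2(x)\le
2\mu\,\min\big\{1+13\sqrt{d\mu},\ e\big\}\,\|f\|^2 .
\]
\end{thm}

\begin{proof}
We may assume $\kappa\le0$, so that $\mu=\lambda-\kappa$. By Corollary
\ref{crude} it is enough to prove the bound with $1+13\sqrt{d\mu}$, and
since $1+13\sqrt{5/256}>e$ we may assume $d\mu<5/256$. The equation
$t^2(1-\frac32t)=2d\mu$ then has a root in $(0,\frac14)$. We rescale so that
$h$ equals this root. As $d\mu$ is unchanged, we now have
\[
0<h<\tfrac14,\qquad\mu=1-\tfrac32h .
\]

Take $\varphi=\sin$ on $J=[-\sigma,\sigma]$, where $\sigma=\arctan(1/h)$.
Then $B=-\tan$ and $h|B|\le1$. Give $\R^V$ the norm
$\max\{\|u\|/\sigma,\|\Gamma(u)\|^{1/2}\}$. For $u$ in its unit sphere define
\[
v=(1-\kappa-\Delta)^{-1}E_\varphi u
=\int_0^\infty e^{-(1-\kappa)t}P_tE_\varphi u\,dt .
\]
By (\ref{taylor}), Lemma \ref{RP} and $\kappa\le0$,
\begin{equation}\label{v}
\|v\|\le\frac h3,\qquad
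\|\Gamma(v)\|^{1/2}\le\frac h3\int_0^\infty\frac{e^{-t}}{\sqrt{2t}}\,dt
=\frac h3\sqrt{\frac\pi2}.
\end{equation}
The map that sends $u$ to the class of $\sin u+v$ in $\R^V/\R f$ is
continuous and odd. Hence there are $u$ in the unit sphere and $\tau\in\R$
such that
\begin{equation}\label{dec}
\sin u+v=\tau f .
\end{equation}

We claim that $\|u\|=\sigma$. If not, then $\|\Gamma(u)\|=1$, and Lemma
\ref{MP} applies with $b(s)=-\kappa s$. Since $(\Delta+\lambda)f=0$,
\[
z=E_\varphi u-(\Delta+\lambda)\sin u
=E_\varphi u+(\Delta+\lambda)v=(1+\mu)v .
\]
So $\|z\|\le\frac23h$ and
$\frac85\|\Gamma(z)\|^{1/2}\le\frac{16}{15}\sqrt{\pi/2}\,h<1.34h$. On the
other hand, $F=(1-\lambda)\sin s+\kappa s\cos s$, and therefore
\[
F'-FB=\frac{1-\lambda}{\cos s}+\kappa\cos s\ge\frac{1-\mu}{\cos s}.
\]
It follows that on $J$
\[
F'-FB-\|z\|\,|B|\ge h\,\frac{\frac32-\frac23|\sin s|}{\cos s}
\ge h\sqrt{\frac94-\frac49}>1.34h .
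\]
This contradicts Lemma \ref{MP} and proves the claim. From (\ref{v}) and
(\ref{dec}) we now get
\begin{equation}\label{tau}
|\tau|\,\|f\|\ge\sin\sigma-\frac h3\ge1-\frac h3-\frac{h^2}2 .
\end{equation}

Consider the norm $\|g\|_*=\|\Gamma(g)+\mu g^2\|^{1/2}$. Fix $x$ and put
$S=|\sin u(x)|$. For $y\sim x$ the addition formula gives
\[
|\sin u(y)-\sin u(x)|\le\big(\cos u(x)+\tfrac h2S\big)\,|u(y)-u(x)|.
\]
Thus at $x$,
\[
\Gamma(\sin u)+\mu\sin^2u\le\big(\cos u+\tfrac h2S\big)^2+\mu S^2
\le1+hS-hS^2\le1+\tfrac h4 .
\]
Together with (\ref{v}) and (\ref{dec}), this shows that
\[
|\tau|\,\|f\|_*\le1+\frac h8+\frac h3\sqrt{1+\frac\pi2}\le1+\frac{2h}3 .
\]
Dividing by (\ref{tau}), we obtain $\|f\|_*^2\le\mu\,\Theta(h)\|f\|^2$, where
\[
\Theta(h)=\frac{(1+\frac23h)^2}{(1-\frac32h)(1-\frac13h-\frac12h^2)^2}.
\]
The power series of $\Theta$ has non-negative coefficients, so $\Theta$ is
convex on $[0,\frac14]$. Since $\Theta(0)=1$ and
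$\Theta(\frac14)=\frac85(\frac{112}{85})^2<2.78$, we have
$\Theta(h)\le1+7.12h$. Finally, $\mu\ge\frac58$ gives
$h^2=2d\le\frac{16}5d\mu$, and so $\Theta(h)\le1+13\sqrt{d\mu}$.
\end{proof}

Theorem \ref{harnack} alone does not give the constant $\pi^2$, because
$\max f$ and $-\min f$ may differ. We need a family of asymmetric models.
For $\lambda>0$, $|\kappa|\le2$, $|p|<\frac\pi2$ and $|s|\le\frac\pi2$, define
\[
\psi_p(s)=\int_p^s\frac{\cos r}{\cos p}\,
\exp\Big((r-p)\tan p+\frac\kappa4(r-p)^2\Big)\,dr,
\]
\[
\varphi_p(s)=\psi_p(s)+\frac{2\tan p}\lambda,\qquad
b_p(s)=-2\tan p-\kappa(s-p).
\]
Let $B_p$ and $F_p$ be formed from $\varphi_p$ and $b_p$ as in Lemma
\ref{MP}. Then $\varphi_{-p}(-s)=-\varphi_p(s)$, and for $|s|<\frac\pi2$,
\begin{equation}\label{B}
B_p=-\tan s-\tfrac12b_p,\qquad B_p(p)=0,\qquad
B_p'=\tfrac\kappa2-\sec^2s\le0 .
\end{equation}
In particular $0\le\psi_p'\le\psi_p'(p)=1$.

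\begin{lem}\label{model}
Assume that $\gamma=1+\frac\kappa2-\lambda>0$ and that $|\psi_p'''|\le M$ on
$[-\frac\pi2,\frac\pi2]$. Put $\rho=\frac23\sqrt{2/M}$. Then on
$(-\frac\pi2,\frac\pi2)$,
\[
F_p'-F_pB_p\ge\gamma\max\{1,\rho|B_p|\}.
\]
\end{lem}

\begin{proof}
We drop the index $p$. By (\ref{B}) we have $F(p)=0$ and
\[
F'=-(B'+B^2+bB-\kappa+\lambda)\psi'=\big(\gamma+\tfrac14b^2\big)\psi' .
\]
So $F-\gamma\psi$ is non-decreasing, $B$ is non-increasing, and both vanish
at $p$. Hence $(F-\gamma\psi)B\le0$, and $F'-FB\ge\gamma Q$ with
$Q=\psi'-\psi B$. The derivative $Q'=-\psi B'$ is non-positive for $s<p$ and
non-negative for $s>p$. Thus $Q\ge Q(p)=1$.

For $s>p$, the monotonicity of $B$ gives
\[
|B(s)|\big(\psi(\tfrac\pi2)-\psi(s)\big)\le-\int_s^{\pi/2}B\psi'\,dr=\psi'(s),
\]
that is, $Q(s)\ge|B(s)|\psi(\frac\pi2)$. Likewise
$Q(s)\ge|B(s)|\,|\psi(-\frac\pi2)|$ for $s<p$. Finally, Taylor's formula
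gives $\psi'(p+t)\ge1-\frac12Mt^2$. Since $\psi'(\pm\frac\pi2)=0$, both
endpoints are at distance at least $\sqrt{2/M}$ from $p$. Integrating over
this distance, we get $|\psi(\pm\frac\pi2)|\ge\rho$.
\end{proof}

For the eigenvalue estimate we put $N=D+5$ and rescale so that
\begin{equation}\label{scale}
dN^2=\pi^2 .
\end{equation}
Then $h=\sqrt2\,\pi/N$. We now let
$\sigma=\frac12\sqrt d\,(D+1)=\frac\pi2-\sqrt2\,h$, so that
$h\tan\sigma\le1/\sqrt2$. If $\gamma=1+\frac\kappa2-\lambda$ is positive,
then $\lambda>0$ and $\lambda\ge\kappa$ force $|\kappa|<2$ and
$\lambda\le\mu<2$. In that case the models above are defined.

\begin{lem}\label{alt}
Let $G$ satisfy $CD(\infty,\kappa)$ and (\ref{scale}), and let $\lambda>0$ be
an eigenvalue with $\gamma>0$. Let $0<p_0<\frac\pi2$. Assume that for all
$|p|\le p_0$ we have $|\psi_p'''|\le M$ on $[-\frac\pi2,\frac\pi2]$ and
$h|B_p|\le1$ on $[-\sigma,\sigma]$. Put $Z=\frac13e^{1/4}Mh$ and
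$\rho=\frac23\sqrt{2/M}$. Then at least one of the following holds:
\[
\text{\rm(i)}\ \ \gamma\le Z\Big(\frac1\rho+\frac85\sqrt{2\mu}\Big),\qquad
\text{\rm(ii)}\ \ 2\tan p_0-\lambda\,|\psi_{p_0}(-\tfrac\pi2)|\le Z .
\]
\end{lem}

\begin{proof}
Let $f$ be an eigenfunction for $\lambda$. Set $t=1/(4\mu)$ and
$\zeta=P_t(\operatorname{sgn}f)$. Then
$\langle\zeta,f\rangle=e^{-\lambda t}\langle1,|f|\rangle>0$.

Represent each class in $\R^V/\R$, the space of functions modulo constants,
by its member $u$ with $\max u+\min u=0$. This choice is continuous and odd.
The space $(\R^V/\R)\times\R$ has dimension $|V|$, and we give it the norm
$\max\{\|\Gamma(u)\|^{1/2},|p|/p_0\}$. On the unit sphere we have
$\|u\|\le\sigma$ by Lemma \ref{osc}, and
\[
z=z(u,p)=-\big(A_{\varphi_p}u+\lambda\varphi_p(u)\big)
\]
is continuous and odd in $(u,p)$. Apply the Borsuk--Ulam theorem to the
class of $z$ in $\R^V/\R\zeta$. We obtain a point $(u,p)$ of the sphere at
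which $z=\tau\zeta$ for some $\tau\in\R$.

Since $z=E_{\varphi_p}u-(\Delta+\lambda)\varphi_p(u)$ and $\Delta$ is
self-adjoint, we have
$\tau\langle\zeta,f\rangle=\langle E_{\varphi_p}u,f\rangle$. So
(\ref{taylor}) gives $|\tau|\le\frac13e^{\lambda t}Mh$. By Lemma \ref{RP},
$\|\zeta\|\le1$ and $\Gamma(\zeta)\le2\mu e^{-\kappa t}$. Both $\lambda t$
and $(\lambda-\frac\kappa2)t$ are at most $\frac14$, and hence
\[
\|z\|\le Z,\qquad\|\Gamma(z)\|^{1/2}\le Z\sqrt{2\mu}.
\]

Suppose first that $\|\Gamma(u)\|=1$. If $\gamma\le Z/\rho$, then (i) holds.
Otherwise Lemma \ref{model} gives
\[
F_p'-F_pB_p-Z|B_p|\ge(\gamma-Z/\rho)\max\{1,\rho|B_p|\}\ge\gamma-Z/\rho ,
\]
and (i) follows from Lemma \ref{MP} with $J=[-\sigma,\sigma]$.

In the remaining case $|p|=p_0$, and by oddness we may take $p=p_0$. Let $x$
minimize $u$. Then $\Delta u(x)\ge0$. Also $u(x)\le0<p_0$, so
$\varphi_{p_0}''(u(x))\ge0$ by (\ref{B}). Thus $A_{\varphi_{p_0}}u(x)\ge0$, and
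\[
2\tan p_0+\lambda\psi_{p_0}(-\tfrac\pi2)\le\lambda\varphi_{p_0}(u(x))
\le-z(x)\le Z .
\]
This is (ii).
\end{proof}

\begin{thm}\label{ZY0}
If $G$ satisfies $CD(\infty,0)$, then every non-zero eigenvalue $\lambda$
satisfies
\[
\lambda\ge\frac{\pi^2}{d\,(D+25)^2}.
\]
\end{thm}

\begin{proof}
If $D\le11$, then $D+25\ge3(D+1)$, and Corollary \ref{crude} suffices because
$4/e>\pi^2/9$. So let $N\ge17$, and rescale as in (\ref{scale}). We have to
show that $\sqrt\lambda\ge N/(N+20)$, and we may assume $\gamma=1-\lambda>0$.

We apply Lemma \ref{alt} with $\kappa=0$ and $p_0=\pi/6$. On
$[-\sigma,\sigma]$ we have $h|B_p|\le1/\sqrt2+h/\sqrt3<1$. Next,
\[
\psi_p'''(s)=-\sec^3p\;e^{(s-p)\tan p}\cos(s-2p).
\]
By symmetry it is enough to bound this for $0\le p\le\pi/6$. For $s\le p$ its
modulus is at most $\sec^3p<2$. On $[p,\frac\pi2]$ the modulus is largest at
$s=3p$, where it equals
\[
\sec^2p\;e^{2p\tan p}\le\tfrac43e^{\pi/(3\sqrt3)}<\tfrac52 .
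\]
So we can take $M=5/2$. This gives $Z<4.76/N$ and $1<1/\rho<1.68$.

Direct integration shows that
\[
|\psi_{p_0}(-\tfrac\pi2)|=\frac{\sqrt3}2\Big(1+e^{-2\pi/(3\sqrt3)}\Big)
<\frac2{\sqrt3}=2\tan p_0 .
\]
Hence (ii) implies $\gamma\le Z$, and so (i) holds in either case. We
conclude that
\[
1-\lambda\le\frac{8+11\sqrt\lambda}N .
\]
If $\sqrt\lambda<N/(N+20)$, it follows that
\[
1-\frac{N^2}{(N+20)^2}<\frac8N+\frac{11}{N+20}.
\]
This says that $21N^2-140N-3200<0$, which is false for $N\ge17$.
\end{proof}

\begin{thm}\label{ZYk}
There is an absolute constant $C$ with the following property. If $G$
satisfies $CD(\infty,\kappa)$ for some $\kappa\in\R$, then every non-zero
eigenvalue $\lambda$ satisfies
\[
\lambda\ge\frac{\pi^2}{d\,(D+C)^2}+\frac\kappa2 .
\]
\end{thm}

\begin{proof}
Rescale as in (\ref{scale}). We will choose $C\ge5$, so we may assume
$\gamma>0$. Then $|\kappa|<2$ and $\lambda\le\mu<2$. Take $p_0=\arctan4$, and
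let $M$ be the maximum of $|\psi_p'''(s)|$ over $|\kappa|\le2$, $|p|\le p_0$
and $|s|\le\frac\pi2$. This is an absolute constant. On $[-\sigma,\sigma]$ we
have $h|B_p|\le1/\sqrt2+(4+\pi)h$. Since $|\psi_{p_0}|\le\pi$, the left side
of (ii) is at least $8-2\pi>1$.

Consequently there are absolute constants $C_1$ and $N_1\ge2C_1$ such that,
for $N\ge N_1$, Lemma \ref{alt} applies, (ii) fails, and (i) gives
$\gamma\le C_1/N$. As $C_1/N\le\frac12$, we get
\[
\lambda-\frac\kappa2\ge1-\frac{C_1}N\ge\Big(1+\frac{C_1}N\Big)^{-2}
=\frac{\pi^2}{d\,(D+5+C_1)^2}.
\]
Let $C=\max\{5+C_1,2N_1\}$. For $N<N_1$ we have $D+C\ge3(D+1)$, and the
result follows from Corollary \ref{crude}.
\end{proof}

\begin{rem}
The numbers $13$ and $25$ affect only lower-order terms. We have not
optimized them, and we have not computed $C$. For small $D$, Corollary
\ref{crude} is stronger than Theorem \ref{ZY0}.
\end{rem}

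\section{Sharpness of the constants}

Cayley graphs of abelian groups satisfy $CD(\infty,0)$ \cite{LY,KKRT}. On a
cycle $C_n$ with $4\mid n$, the function $f(x)=\sin(2\pi x/n)$ has eigenvalue
$\lambda=1-\cos(2\pi/n)$, and $|\nabla f|^2(0)=(2-\lambda)\lambda\|f\|^2$.
Letting $n\to\infty$, we see that the number $1$ in (\ref{newH}) cannot be
lowered, even if the term $2\lambda f^2$ is dropped.

For $d\ge3$ and $D\ge2$, the Cartesian product of $C_{2D-1}$ and $K_{d-1}$ is
$d$-regular and has diameter $D$. One of its eigenvalues is
$\frac2d(1-\cos\frac{2\pi}{2D-1})$. Combining this with Theorem \ref{ZY0}, we
obtain the following.

\begin{cor}
For $d\ge3$ and $D\ge2$, let $\Lambda(d,D)$ be the least non-zero eigenvalue
that occurs among unweighted graphs of maximum degree $d$ and diameter $D$
satisfying $CD(\infty,0)$. Then
\[
\frac{\pi^2}{d\,(D+25)^2}\le\Lambda(d,D)\le\frac{\pi^2}{d\,(D-\frac12)^2}.
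\]
\end{cor}

It remains to show that the factor $e$ in (\ref{newH}) is needed. In the
construction below, the average of many coordinates moves almost
deterministically and serves as a time variable. A similar use of high
dimension appears in \cite[Section 6]{Per}.

\begin{thm}\label{sharpe}
For every $\theta<2e$ there are a weighted hypercube satisfying
$CD(\infty,0)$ and an eigenfunction $f$ on it, with eigenvalue $\lambda>0$,
such that $\max_V|\nabla f|^2>\theta\lambda\|f\|^2$.
\end{thm}

\begin{proof}
Let $T=1-s\frac{d}{ds}$. Define $U_0(s)=1$ for $s\le1/e$ and
$U_0(s)=-es\log s$ for $s\ge1/e$. Then $U_0$ is $C^1$,
$TU_0=\max\{1,es\}$, and $T^2U_0\ge0$ for $s\ne1/e$. Fix $\varepsilon>0$ and a
smooth probability density $\chi$ supported in $(0,\varepsilon)$, and put
\[
U(s)=\varepsilon+\int U_0(se^{-t})\chi(t)\,dt .
\]
This function is smooth. Since $T$ commutes with dilations, we have on $[-1,1]$
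\[
\varepsilon\le U\le1+\varepsilon,\qquad TU\ge1,\qquad
T^2U\ge\varepsilon,\qquad TU(1)\ge e^{1-\varepsilon}.
\]
The function $c=TU/(4U)$ satisfies $4c^2-sc'=T^2U/(4U)$, and so
\begin{equation}\label{c}
c>0\quad\text{and}\quad4c^2-sc'>0\qquad\text{on }[-1,1].
\end{equation}
Fix a constant $K$ so large that (\ref{c}) also holds with $K-c$ in place of $c$.

Let $V=\{-1,1\}^{n+2}$ and $s=(x_1+\dots+x_n)/n$. Write $\delta_kg$ for the
change in $g$ when the sign of $x_k$ is reversed. We consider
$L=\sum_kc_k\delta_k$, where $c_k=\frac12$ for $k\le n$, and $c_{n+1}$,
$c_{n+2}$ are functions of $s$ chosen below. On functions of $s$,
\[
L\phi=\tfrac{n(1+s)}4\big(\phi(s-\tfrac2n)-\phi(s)\big)
+\tfrac{n(1-s)}4\big(\phi(s+\tfrac2n)-\phi(s)\big),
\]
which differs from $-s\phi'$ by at most $\max|\phi''|/n$. The function
$r=\sqrt U$ is smooth near $[-1,1]$, so for large $n$ this formula defines
$Lr$ on all of $[-1,1]$. Set
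\[
c_{n+1}=\frac14+\frac{Lr}{2r},\qquad c_{n+2}=K-c_{n+1}.
\]
As $n\to\infty$, these functions converge in $C^2[-1,1]$ to $c$ and $K-c$. In
particular they are positive for large $n$. Give each edge in direction $k$
the weight $c_k$, which is the same at both of its ends. Every vertex then
has degree $n/2+K$. So $L$ is a rescaling of $\Delta$, and we may compute
with $L$.

The function $f=x_{n+1}r(s)$ satisfies $Lf=-\frac12f$ and
$\|f\|^2\le1+\varepsilon$. At a vertex with $s=1$ we have
$|\nabla f|^2\ge4c_{n+1}(1)U(1)$, which tends to $TU(1)$. Hence
\[
\liminf_{n\to\infty}\frac{\max_V|\nabla f|^2}{\lambda\|f\|^2}
\ge\frac{2e^{1-\varepsilon}}{1+\varepsilon},
\]
and this exceeds $\theta$ when $\varepsilon$ is small.

We finish by verifying $CD(\infty,0)$ for large $n$. For any $g\in\R^V$,
\[
2\Gamma_2(g)=\sum_{k,l}c_k\Big[\tfrac12\delta_k\big(c_l(\delta_lg)^2\big)
-\delta_kg\cdot\delta_k(c_l\delta_lg)\Big].
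\]
The term with $k=l$ equals $2c_k^2(\delta_kg)^2$. Let $k<l$, so that
$\delta_lc_k=0$. Write $a=\delta_lg$, $\tilde a=a+\delta_ka$ and
$\eta=\delta_kc_l$. Expanding, we find that the terms $(k,l)$ and $(l,k)$ add
up to
\begin{equation}\label{pair}
c_k\Big[c_l(\tilde a-a)^2+\tfrac12\eta\,\tilde a^2
-\eta\,\tilde a\,\delta_kg\Big].
\end{equation}
Unless $k\le n<l$, we have $\eta=0$, and (\ref{pair}) is non-negative.

If $k\le n<l$, then $\eta=O(1/n)$. There are two such $l$ for each $k$, so we
may add to (\ref{pair}) one half of the $k$-th diagonal term, namely
$\frac14(\delta_kg)^2$. Put $\beta=(\eta-\eta^2)/2$, and note that
$c_l+\beta>0$ for large $n$. Minimizing first over $\delta_kg$ and then over
$\tilde a$, we see that the resulting sum is at least
\[
\frac12\big[c_l(\tilde a-a)^2+\beta\tilde a^2\big]
\ge\frac{c_l\beta}{2(c_l+\beta)}\,a^2
=\Big(\frac\eta4+O(n^{-2})\Big)a^2 .
\]
The implied constants depend on neither $g$ nor the vertex. Summing over $k$
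and $l$ gives
\[
2\Gamma_2(g)\ge\frac12\sum_{l=n+1}^{n+2}
\big(4c_l^2+Lc_l-O(1/n)\big)(\delta_lg)^2 .
\]
Here $Lc_l=-sc_l'+O(1/n)$. By (\ref{c}) for $c$ and for $K-c$, both
coefficients are positive when $n$ is large.
\end{proof}

Thus, for weighted graphs satisfying $CD(\infty,0)$, the best constant that
can replace $8$ in the Harnack inequality of \cite{CY,CLY} is exactly $2e$,
and it drops to $2$ as $d\lambda\to0$. In the eigenvalue estimate, the
constants $1/8$ of \cite{CY} and $1/4$ of \cite{CLY} are replaced, as
$D\to\infty$, by the optimal value $\pi^2$.

\begin{thebibliography}{99}

\bibitem{AN} B. Andrews and L. Ni, Eigenvalue comparison on Bakry--Emery
manifolds, \emph{Comm. Partial Differential Equations} 37 (2012), 2081--2092.

\bibitem{BE} D. Bakry and M. \'Emery, Diffusions hypercontractives,
\emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math. 1123,
Springer, 1985, 177--206.

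\bibitem{BQ} D. Bakry and Z. Qian, Some new results on eigenvectors via
dimension, diameter, and Ricci curvature, \emph{Adv. Math.} 155 (2000), 98--153.

\bibitem{CLY} F. Chung, Y. Lin and S.-T. Yau, Harnack inequalities for graphs
with non-negative Ricci curvature, \emph{J. Math. Anal. Appl.} 415 (2014),
25--32; arXiv:1207.6612.

\bibitem{CY} F. Chung and S.-T. Yau, A Harnack inequality for homogeneous
graphs and subgraphs, \emph{Comm. Anal. Geom.} 2 (1994), 627--640.

\bibitem{DLZ} Y. Ding, S. Liu and C. Zhou, Wang's log-Harnack inequality for
Markov chains and its applications, arXiv:2611.02010.

\bibitem{GHH} Q. Guo, X. Huang and Y. C. Huang, Nonnegative Bakry--\'Emery
curvature on bounded-degree graphs implies volume doubling and Poincar\'e
inequalities, arXiv:2607.15522.

\bibitem{KKRT} B. Klartag, G. Kozma, P. Ralli and P. Tetali, Discrete
curvature and abelian groups, \emph{Canad. J. Math.} 68 (2016), 655--674.

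\bibitem{Kr} P. Kr\"oger, On the spectral gap for compact manifolds,
\emph{J. Differential Geom.} 36 (1992), 315--330.

\bibitem{LiYau} P. Li and S.-T. Yau, Estimates of eigenvalues of a compact
Riemannian manifold, \emph{Proc. Sympos. Pure Math.} 36 (1980), 205--239.

\bibitem{LL} Y. Lin and S. Liu, Equivalent properties of CD inequality on
graph, arXiv:1512.02677.

\bibitem{LY} Y. Lin and S.-T. Yau, Ricci curvature and eigenvalue estimate on
locally finite graphs, \emph{Math. Res. Lett.} 17 (2010), 343--356.

\bibitem{Mat} J. Matou\v sek, \emph{Using the Borsuk--Ulam Theorem},
Springer, 2003.

\bibitem{M1} F. M\"unch, Non-negative Ollivier curvature on graphs, reverse
Poincar\'e inequality, Buser inequality, Liouville property, Harnack
inequality and eigenvalue estimates, arXiv:1907.13514.

\bibitem{M2} F. M\"unch, Li--Yau inequality under $CD(0,n)$ on graphs,
arXiv:1909.10242.

\bibitem{Per} G. Perelman, The entropy formula for the Ricci flow and its
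geometric applications, arXiv:math/0211159.

\bibitem{WZ} L. F. Wang and Y. J. Zhou, Eigenvalue estimates on a connected
finite graph, \emph{Proc. Amer. Math. Soc.} 146 (2018), 4855--4866.

\bibitem{ZY} J. Q. Zhong and H. C. Yang, On the estimate of the first
eigenvalue of a compact Riemannian manifold, \emph{Sci. Sinica Ser. A} 27
(1984), 1265--1273.

\end{thebibliography}

\end{document}
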